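\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Int}{\operatorname{int}}

\title{Radial families of small exotic $\R^4$'s without repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homeomorphism from $\R^4$ to a smooth manifold carries the concentric round balls to a nested family of open sets, called a radial family. Taubes showed that in a suitable large exotic $\R^4$ the members of big radius are pairwise non-diffeomorphic. Inside standard $4$-space, DeMichelis and Freedman obtained a family in which each diffeomorphism type occurs at most countably many times. We remove the repetitions: every small smoothing of $\R^4$, including the standard one, has a radial family whose members, for all positive radii, are exotic and have pairwise non-diffeomorphic ends. We also show that every small smoothing has a radial family with infinitely many diffeomorphic members, so the family does have to be chosen.
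\end{abstract}

\section{Introduction}

A smooth manifold $R$ homeomorphic to $\R^4$ is \emph{small} if every compact subset has an open neighbourhood that embeds smoothly in $S^4$. Let $B(t)\subset\R^4$ be the open ball of radius $t$ about the origin. Each homeomorphism $h:\R^4\to R$ defines a \emph{radial family}
\[
R_t=h(B(t)),\qquad 0<t<\infty,
\]
whose members inherit smooth structures from $R$. Radial families are the classical source of uncountably many exotic $\R^4$'s. Taubes \cite{Taubes} proved that for a certain $R$, which is not small, no two members of sufficiently big radius are diffeomorphic.

DeMichelis and Freedman \cite{DF} found uncountably many exotic $\R^4$'s inside the standard one, but with a weaker conclusion. They distinguish the members of their family only \emph{relative to a fixed compact set} $K$. Since $K$ has countably many embeddings up to isotopy, each diffeomorphism type occurs at most countably many times. One can then select continuum many distinct members, but the argument does not provide an interval of them. It leaves open whether the conclusion of Taubes' theorem can hold in standard $4$-space. In this paper we show that it can.

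\paragraph{Main result.}
We say that two open smooth manifolds $N,N'$ have \emph{diffeomorphic ends} if there are compact sets $C,C'$ and a diffeomorphism $\varphi:N\setminus C\to N'\setminus C'$ such that a sequence leaves every compact subset of $N$ if and only if its image leaves every compact subset of $N'$. Diffeomorphisms and embeddings are allowed to reverse orientation throughout.

\begin{theorem}\label{thm:main}
Let $R$ be a small smoothing of $\R^4$ and let $X_1,X_2,\dots$ be open smooth $4$-manifolds. Then there is a homeomorphism $h:\R^4\to R$ whose radial family has the following properties.
\begin{enumerate}
\item\label{item:distinct} If $0<s<t<\infty$, then $R_s$ and $R_t$ do not have diffeomorphic ends.
\item\label{item:avoid} If $0<t<\infty$ and $k\ge1$, then $R_t$ and $X_k$ do not have diffeomorphic ends.
\end{enumerate}
Moreover, $h$ can be chosen to agree with any given homeomorphism $h_0:\R^4\to R$ outside the cone on any given non-empty open subset of $S^3$.
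\end{theorem}

We prove this in Section~\ref{sec:generic}. The case of the standard smoothing answers the question above.

\begin{corollary}\label{cor:standard}
There is a homeomorphism $h$ of the standard $\R^4$ such that the open sets $R_t=h(B(t))$, $0<t<\infty$, are all exotic and pairwise non-diffeomorphic. In fact $R_s\#M$ and $R_t\#M'$ are not diffeomorphic for any $s\ne t$ and any closed connected smooth $4$-manifolds $M,M'$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $R=X_k=\R^4$. A connected sum with a closed manifold does not change the end.
\end{proof}

\begin{corollary}\label{cor:submersion}
There is a smooth submersion of the standard $\R^5$ onto $\R$ whose fibres are pairwise non-diffeomorphic exotic $\R^4$'s, each of which embeds in the standard $\R^4$.
\end{corollary}

\begin{proof}
With $h$ as in Corollary~\ref{cor:standard}, let $W=\{(x,t)\in\R^4\times\R : |h^{-1}(x)|<e^t\}$. This open set is homeomorphic to $\R^5$, hence diffeomorphic to it \cite{Stallings}. Project it to the second factor.
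\end{proof}

The method of \cite{DF} was developed further by Gompf \cite{Menagerie,GompfActions}, and Bi\v{z}aca and Gompf \cite{BG} gave explicit handle descriptions of small exotic $\R^4$'s. More recently, Eli, Hom and Lidman \cite{EHL} and Eli and Wan \cite{EW} distinguished explicit small examples by end Floer homology. Those computations rely on handle descriptions, which are not available for a general member of a radial family.

Our only gauge-theoretic input is the relative theorem of \cite{DF}, and we also borrow their count of embeddings. The new step is to order the possible repetitions. We attach a real number, the \emph{level}, to each embedding of $K$ in a smooth $4$-manifold. It can only increase when the manifold is enlarged. We arrange that each $R_t$ contains three disjoint copies of $K$ whose levels can be prescribed independently, so that they trace a curve in $\R^3$ as $t$ varies. Any other embedding of the three copies in the members $R_s$ gives a totally ordered subset of $\R^3$ as $s$ varies. A repetition forces the curve to meet one of countably many such subsets, and a random curve misses them all.

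\paragraph{Second result.}
One might hope that the repetitions allowed by \cite{DF} never occur, whatever the radial family. This is false.

\begin{theorem}\label{thm:repeat}
Every small smoothing of $\R^4$ has a radial family in which $R_1,R_2,R_3,\dots$ are all diffeomorphic.
\end{theorem}

All but finitely many of these members contain any given compact set. Thus the exotic $\R^4$ of \cite{DF} has one radial family with no repetitions, and another in which infinitely many members containing $K$ are diffeomorphic. The family in Theorem~\ref{thm:main} comes from a measure-theoretic argument and is not explicit. We do not decide whether the particular family chosen in \cite{DF} has repetitions.

\paragraph{Organization.}
In Section~\ref{sec:model} we state the results that we cite and turn the theorem of \cite{DF} into a local statement. In Section~\ref{sec:levels} we insert this local model in $R$ and define levels. Section~\ref{sec:generic} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:repeat} that of Theorem~\ref{thm:repeat}.

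\section{A local model.}\label{sec:model}

Subsection~\ref{subsec:background} collects the background. The theorem of DeMichelis and Freedman compares two balls, one of which is bigger than the other in every direction. In Subsection~\ref{subsec:half} we deduce a statement about half-balls, Proposition~\ref{prop:local}, in which the size of the rest of the manifold plays no role. This will let us use several copies of $K$ independently.

\subsection{Background on flat balls.}\label{subsec:background}

A \emph{flat ball} in a $4$-manifold $M$ is the image of $B(1)$ under a topological embedding in $M$ of an open neighbourhood of $\overline{B(1)}$. Members of radial families are flat balls, as are non-empty bounded convex open subsets of $\R^4$. We use four standard facts.

\begin{enumerate}
\item[(F1)] \emph{Schoenflies theorem} \cite{Brown}. If $A\subset S^4$ is a flat ball, then $S^4\setminus\overline A$ is homeomorphic to $\R^4$.
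\item[(F2)] \emph{Annulus theorem} \cite{Quinn,FQ}. If $A,A'$ are flat balls with $\overline A\subset A'$, then $\overline{A'}\setminus A$ is homeomorphic to $S^3\times[0,1]$. Consequently, if $M$ is a union of flat balls $A_n$, $n\geq 1$, with $\overline{A_n}\subset A_{n+1}$, then there is a homeomorphism $\R^4\to M$ taking $B(n)$ to $A_n$ for every $n$.
\item[(F3)] \emph{Topological disc theorem}, a consequence of \cite{Quinn}; see \cite{FNOP}. Suppose that two topological embeddings of a closed $4$-ball in a connected oriented $4$-manifold induce the same orientation and have closures of flat balls as their images. Then they differ by a compactly supported homeomorphism of the manifold.
\item[(F4)] \emph{Smooth disc theorem} \cite{Palais}. Any two smooth embeddings of the closed $4$-ball in $S^4$ differ by a diffeomorphism of $S^4$, possibly orientation reversing.
\end{enumerate}

The next theorem is the main step of \cite{DF}. For the formulation in terms of an arbitrary radial family, see \cite[Theorem 9.4.12]{GS} and its proof.

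\begin{theorem}[DeMichelis--Freedman]\label{thm:DF}
There are an open set $\mathbf R\subset\R^4$ homeomorphic to $\R^4$ and a compact set $K\subset\mathbf R$ with the following property. If $\{\mathbf R_t\}$ is a radial family of $\mathbf R$, $s<t$ and $K\subset\mathbf R_s$, then no diffeomorphism $\mathbf R_t\to\mathbf R_s$ restricts to the identity on $K$.
\end{theorem}

The pair $(\mathbf R,K)$ lies in one end of an $h$-cobordism between closed simply connected $4$-manifolds with different instanton invariants, and the $h$-cobordism is a product away from $K$. Iterating a diffeomorphism as in the statement would produce a periodic end and force the invariants to agree. The radial family enters only through the flatness of its members, which makes the period homeomorphic to $S^3\times[0,1]$.

\subsection{The model half-balls.}\label{subsec:half}

Write $S^4=\R^4\cup\{\infty\}$, and set
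\[
\HH=\{x\in\R^4: x_1\ge0\},\qquad \D=\HH\cup\{\infty\}.
\]
Then $\D$ is a smooth closed $4$-ball in $S^4$ with complement $\{x_1<0\}$.

\begin{lemma}\label{lem:model}
There are disjoint compact sets $K,Z\subset\{x_1>1\}$, with $K$ a smooth codimension zero submanifold, and a homeomorphism $\theta$ of $S^4$ supported in a compact subset of $\{x_1>1\}$, with the following properties.
\begin{enumerate}
\item\label{item:position} $\theta^{-1}(K)\subset B(2)$ and $\theta^{-1}(Z)\cap\overline{B(8)}=\emptyset$.
\item\label{item:noself} Let $A\subset S^4$ be a flat ball with $K\subset A$ and $\overline A\cap Z=\emptyset$. Then no smooth embedding $\psi$ of an open neighbourhood of $\overline A$ in $S^4$ satisfies both $\psi|_K=\mathrm{id}$ and $\psi(\overline A)\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(\mathbf R,K)$ from Theorem~\ref{thm:DF} and let $Z=S^4\setminus\mathbf R$. The theorem remains true if $K$ is enlarged, so we may assume that $K$ is a smooth codimension zero submanifold.

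Suppose that $\psi$ violates item~\ref{item:noself}. Then $\psi(A)$ and $A$ are flat balls in $\mathbf R$ containing $K$, and the closure of the first lies in the second. Extend this pair to an exhaustion of $\mathbf R$ by flat balls. By (F2), $\psi(A)$ and $A$ belong to a radial family, and $\psi:A\to\psi(A)$ contradicts Theorem~\ref{thm:DF}. This proves item~\ref{item:noself}, which is unaffected if we move $K$ and $Z$ together by a diffeomorphism of $S^4$.

Choose a radial family with $K\subset\mathbf R_1$, and put $O=\mathbf R_1$ and $O'=S^4\setminus\overline{\mathbf R_3}$. These are disjoint neighbourhoods of $K$ and $Z$, both homeomorphic to $\R^4$ by (F1). Rotate $S^4$ so that a point of $\partial\mathbf R_2$ becomes $\infty$. Then $O\cup O'$ is bounded in $\R^4$, and after a translation it lies in $\{x_1>1\}$.

Pick points $p\in O$ and $p'\in O'$. A compactly supported diffeomorphism of $\{x_1>1\}$ takes $p$ into $B(2)$ and $p'$ outside $\overline{B(8)}$. Precompose it with homeomorphisms, compactly supported in $O$ and $O'$, that squeeze $K$ and $Z$ into sufficiently small neighbourhoods of $p$ and $p'$. We take $\theta^{-1}$ to be the composite.
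\end{proof}

For $2\le u\le8$, define a compact set and an open set in $\R^4$, both containing $K$, by
\begin{equation}\label{eq:PE}
P(u)=\theta\big(\HH\cap\overline{B(u)}\big),\qquad
E(u)=\{x_1<0\}\cup\theta\big(\HH\cap B(u)\big).
\end{equation}

\begin{proposition}\label{prop:local}
Let $2\le u\le 8$. No open neighbourhood of $P(u)$ has a smooth embedding in $E(u)$ that restricts to the identity on $K$.
\end{proposition}

\begin{proof}
Suppose that $\psi:U\to E(u)$ is such an embedding. For sufficiently small $\delta\in(0,1)$, the flat ball
\[
A=\theta\big(B(u)\cap\{x_1>-\delta\}\big)
=\theta\big(\HH\cap B(u)\big)\cup\big(B(u)\cap\{-\delta<x_1<0\}\big)
\]
has closure in $U$. By Lemma~\ref{lem:model}(\ref{item:position}), $K\subset A$ and $\overline A\cap Z=\emptyset$. We will compress $\psi(\overline A)$ back into $A$.

Choose an increasing diffeomorphism $\alpha:\R\to(-\delta,\infty)$ equal to the identity on $[0,\infty)$. For $\epsilon\in(0,1)$, choose a smooth function $\mu:\R\to(0,1]$ equal to $\epsilon$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define a smooth self-embedding of $\R\times\R^3$ by
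\[
\sigma(x_1,y)=\big(\alpha(x_1),\mu(x_1)\,y\big).
\]
It is the identity on $\{x_1\ge1\}$ and maps $\{x_1<1\}$ into itself. Hence it fixes $K$ and commutes with $\theta$. It maps $\HH\cap B(u)$ into itself, and therefore maps $\theta(\HH\cap B(u))$ into $A$.

The compact set $\psi(\overline A)\subset E(u)$ is bounded. So for small $\epsilon$, $\sigma$ takes $\psi(\overline A)\cap\{x_1<0\}$ into $\{-\delta<x_1<0,\ |y|<1\}$, which also lies in $A$. Thus $\sigma\psi(\overline A)\subset A$, contrary to Lemma~\ref{lem:model}(\ref{item:noself}).
\end{proof}

\section{Levels.}\label{sec:levels}

Fix a small smoothing $R$ and a homeomorphism $h_0:\R^4\to R$. In Subsection~\ref{subsec:insert} we stack copies of the model along six rays and obtain a seven-parameter family of open subsets of $R$. Three stacks will be in use at any given radius, and we alternate between two groups of three to cover all radii. In Subsection~\ref{subsec:level} we show that each copy of $K$ records one of the parameters exactly.

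\subsection{Inserting the model.}\label{subsec:insert}

Identify $\R^4\setminus\{0\}$ with $S^3\times\R$ by $(x,r)\mapsto e^rx$. Choose disjoint closed round balls $V_1^+,\dots,V_6^+$ in the open subset of $S^3$ given in Theorem~\ref{thm:main}, and closed round balls $V_i\subset\Int V_i^+$. For $c\in4\Z$ set
\[
T(c)=\begin{cases}\{1,2,3\}&\text{if } c\in8\Z,\\ \{4,5,6\}&\text{otherwise.}\end{cases}
\]
The open boxes $\Int V_i^+\times(c-4,c+4)$, for $c\in4\Z$ and $i\in T(c)$, are pairwise disjoint.

Identify each $V_i$ with the hemisphere $S^3\cap\HH$. The map $(x,r)\mapsto(5+r)x$, defined for $|r|\le3$, extends to a homeomorphism
\[
\kappa:V_i\times[-\tfrac72,\tfrac72]\to\D .
\]
Indeed, the remaining pieces $\HH\cap\overline{B(2)}$ and $\D\setminus B(8)$ are cones on a $3$-ball, and such a cone is homeomorphic to a cylinder relative to its base. Note that
\begin{equation}\label{eq:kappa}
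\kappa\big(V_i\times[-\tfrac72,r)\big)=\HH\cap B(5+r)\qquad\text{for }|r|\le3 .
\end{equation}

For each box, choose a smooth embedding $\iota_{i,c}$ of $\D$ in the image of the box under $h_0$. Choose its orientation so that $\iota_{i,c}\theta\kappa$ and $h_0$ induce the same orientation. By (F3), we can change $h_0$ on a compact subset of each box, keeping the image of the box, to obtain a map $h_1$ with
\begin{equation}\label{eq:h1}
h_1(x,c+r)=\iota_{i,c}\,\theta\,\kappa(x,r)\qquad\text{for }x\in V_i,\ |r|\le\tfrac72 .
\end{equation}
The boxes form a locally finite family in $S^3\times\R$, and $h_0^{-1}h_1$ changes the coordinate $r$ by less than $8$. Hence $h_1$ is a homeomorphism $\R^4\to R$, also at the origin. We put
\[
D_{i,c}=\iota_{i,c}(\D),\qquad K_{i,c}=\iota_{i,c}(K),
\]
and, for $|u-c|\le3$,
\[
P_{i,c}(u)=\iota_{i,c}\big(P(5+u-c)\big)=h_1\big(V_i\times[c-\tfrac72,u]\big).
\]

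\paragraph{The open sets $N(w)$.}
Choose continuous functions $\beta_i:S^3\to[0,1]$ equal to $1$ on $V_i$ and supported in $V_i^+$, and let $\beta_0=1-\sum_{i=1}^6\beta_i\geq0$. For $w=(w_0,\dots,w_6)\in\R^7$, define
\begin{equation}\label{eq:N}
N(w)=h_1\Big(\{0\}\cup\Big\{(x,r): r<\sum_{i=0}^6\beta_i(x)w_i\Big\}\Big).
\end{equation}
This is a relatively compact open subset of $R$. We give Euclidean spaces the coordinatewise partial order. Then $w\le w'$ implies $N(w)\subset N(w')$, and every compact subset of $N(w)$ lies in $N(w')$ for all $w'$ near $w$. By \eqref{eq:kappa} and \eqref{eq:h1},
\begin{equation}\label{eq:NcapD}
N(w)\cap D_{i,c}=\iota_{i,c}\,\theta\big(\HH\cap B(5+w_i-c)\big)\qquad\text{if }|w_i-c|\le3 .
\end{equation}
In particular $K_{i,c}\subset N(w)$ in this case.

\subsection{The level of an embedding.}\label{subsec:level}

\begin{definition}
Let $c\in4\Z$ and $i\in T(c)$, and let $e$ be a smooth embedding of $K_{i,c}$ in a smooth $4$-manifold $M$. The \emph{level} $\lambda_{i,c}(M,e)$ is the supremum of those $u\in[c-3,c+3]$ for which $e$ extends to a smooth embedding in $M$ of some open neighbourhood of $P_{i,c}(u)$ in $R$. If there is no such $u$, the level is $c-3$.
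\end{definition}

The level has the following properties.
\begin{enumerate}
\item[(L1)] If $\varphi:M\to M'$ is a diffeomorphism, then $\lambda_{i,c}(M',\varphi e)=\lambda_{i,c}(M,e)$.
\item[(L2)] If $M$ is an open subset of $M'$, then $\lambda_{i,c}(M,e)\le\lambda_{i,c}(M',e)$.
\item[(L3)] If $y<\lambda_{i,c}(M,e)$, there is a compact set $C\subset M$ containing the image of $e$ such that $\lambda_{i,c}(O,e)>y$ for every open neighbourhood $O$ of $C$ in $M$.
\end{enumerate}
The first two are immediate. The third is trivial if $y<c-3$. Otherwise, choose an extension of $e$ near $P_{i,c}(u)$ for some $u>y$, let $C$ be the image of $P_{i,c}(u)$, and restrict the extension to the preimage of $O$.

\begin{proposition}\label{prop:level}
If $|w_i-c|\le3$, then the inclusion $K_{i,c}\hookrightarrow N(w)$ has level $w_i$.
\end{proposition}

\begin{proof}
For $c-3\leq u<w_i$ we have $P_{i,c}(u)\subset N(w)$, so the level is at least $w_i$. Suppose that it is greater. Then some open neighbourhood $U$ of $P_{i,c}(w_i)$ has a smooth embedding $\psi:U\to N(w)$ that is the identity on $K_{i,c}$.

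Since $R$ is small, an open neighbourhood of $\overline{N(w)}\cup D_{i,c}$ has a smooth embedding $\chi$ in $S^4$. Shrink $U$ so that it lies in this neighbourhood. By (F4), we may assume that $\chi\iota_{i,c}$ is the identity of $\D$. Then $\chi$ takes $N(w)\setminus D_{i,c}$ into $S^4\setminus\D=\{x_1<0\}$. Together with \eqref{eq:NcapD}, this gives
\[
\chi(N(w))\subset E(u),\qquad u=5+w_i-c .
\]
Hence $\chi\psi\chi^{-1}$ embeds a neighbourhood of $P(u)$ in $E(u)$ and fixes $K$. This contradicts Proposition~\ref{prop:local}.
\end{proof}

Let $K_c=\bigsqcup_{i\in T(c)}K_{i,c}$. For a smooth embedding $e:K_c\to M$, we collect the three levels in a vector
\[
\Lambda_c(M,e)=\big(\lambda_{i,c}(M,e|_{K_{i,c}})\big)_{i\in T(c)}\in\R^3 .
\]
Suppose that $|w_i-c|\le3$ for all $i\in T(c)$. By Proposition~\ref{prop:level} and (L1), every diffeomorphism $\varphi:N(w)\to M$ satisfies
\begin{equation}\label{eq:recover}
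\Lambda_c(M,\varphi|_{K_c})=(w_i)_{i\in T(c)} .
\end{equation}

\section{On random radial families.}\label{sec:generic}

Here we prove Theorem~\ref{thm:main}. In Subsection~\ref{subsec:count} we sort all possible diffeomorphisms of ends into countably many classes. In Subsection~\ref{subsec:random} we define a probability space of radial families. In Subsection~\ref{subsec:proof} we use \eqref{eq:recover} to show that each class occurs with probability zero.

\subsection{Two countability statements.}\label{subsec:count}

A \emph{modification} of a smooth $4$-manifold $X$ is a manifold
\[
X^*=L\cup_\tau(X\setminus\Int L'),
\]
where $L'\subset X$ is a compact smooth codimension zero submanifold, $L$ is a compact smooth $4$-manifold and $\tau:\partial L\to\partial L'$ is a diffeomorphism. We call $L'$ the \emph{core}. An open set $N\subset X$ containing the core determines an open set $N^*=L\cup_\tau(N\setminus\Int L')$ in $X^*$.

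\begin{lemma}\label{lem:modifications}
Every open smooth $4$-manifold $X$ has a countable set $\mathcal M(X)$ of modifications with the following property. If an open set $N\subset X$ and a manifold $N'$ have diffeomorphic ends, then $N'$ is diffeomorphic to $N^*$ for some member of $\mathcal M(X)$ whose core lies in $N$.
\end{lemma}

\begin{proof}
Fix a countable basis of relatively compact open sets of $X$. For every pair $U,U'$ of finite unions of basis elements with $\overline U\subset U'$, choose a compact smooth codimension zero submanifold $L'\subset U'$ with $\overline U\subset\Int L'$. These countably many submanifolds will be the cores. Let $L$ run over representatives of the countably many diffeomorphism types of compact smooth $4$-manifolds. Let $\tau$ run over representatives of the countably many isotopy classes of diffeomorphisms $\partial L\to\partial L'$. This defines $\mathcal M(X)$.

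Let $\varphi:N\setminus C\to N'\setminus C'$ be a diffeomorphism of ends, and choose a core with $C\subset\Int L'\subset L'\subset N$. The condition on sequences shows that $\varphi(N\setminus\Int L')$ is closed in $N'$ and that $N'\setminus\varphi(N\setminus L')$ is compact. The latter set is therefore a compact smooth manifold with boundary $\varphi(\partial L')$, and $N'$ is obtained by gluing it to $N\setminus\Int L'$. Replacing this manifold and the gluing map by their representatives does not change the diffeomorphism type of the result.
\end{proof}

For $c\in4\Z$ and a smooth $4$-manifold $M$, the space of smooth embeddings $K_c\to M$ is separable in the $C^\infty$ topology. Fix a countable dense subset $\mathcal E(c,M)$. The next lemma is the counting argument of \cite{DF}.

\begin{lemma}\label{lem:embeddings}
Suppose that $K_c\subset N(w)$ and that $N(w)$ is diffeomorphic to an open set $O\subset M$. Then there is a diffeomorphism $\varphi:N(w)\to O$ with $\varphi|_{K_c}\in\mathcal E(c,M)$.
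\end{lemma}

\begin{proof}
Start with any diffeomorphism $\varphi_0:N(w)\to O$. An embedding $e\in\mathcal E(c,M)$ sufficiently close to $\varphi_0|_{K_c}$ is isotopic to it within $O$. Extend the isotopy to $O$ and compose its final map with $\varphi_0$.
\end{proof}

\subsection{The probability space.}\label{subsec:random}

Consider the pairs $(I,J)$ of disjoint compact intervals of positive length, with rational endpoints, such that $I\subset[c-\frac52,c+\frac52]$ for some $c\in4\Z$. Enumerate them as $(I_n,J_n)$, $n\ge1$, and fix such a number $c_n$ for each $n$. Every real number is within distance $2$ of $4\Z$. So for all $t\ne s$ there is an $n$ with $t\in I_n$ and $s\in\Int J_n$.

Choose compactly supported smooth functions $b_n:\R\to[0,1]$ equal to $1$ on $I_n$ and to $0$ on $J_n$. Choose $\epsilon_n>0$ with $\sum_n\epsilon_n(1+\sup|b_n'|)<\frac12$. Let $\mathcal A$ be the space of arrays
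\[
a=(a_{n,i}),\qquad n\ge1,\quad 1\le i\le6,\quad a_{n,i}\in[0,1],
\]
with the product topology and the product of the Lebesgue measures. For $a\in\mathcal A$, define a path $w^a:\R\to\R^7$ by
\begin{equation}\label{eq:path}
w^a_0(t)=t,\qquad w^a_i(t)=t+\sum_{n}\epsilon_n\,a_{n,i}\,b_n(t)\quad(1\le i\le6).
\end{equation}
It is jointly continuous in $(a,t)$. Each coordinate is strictly increasing in $t$ and differs from $t$ by less than $\frac12$. In particular,
\begin{equation}\label{eq:active}
|w^a_i(t)-c_n|\le3\qquad\text{for }t\in I_n .
\end{equation}
It follows also that
\[
g_a(x,r)=\Big(x,\ \sum_{i=0}^6\beta_i(x)\,w_i^a(r)\Big),\qquad g_a(0)=0,
\]
defines a homeomorphism of $\R^4$. The homeomorphism $h^a=h_1g_a:\R^4\to R$ agrees with $h_0$ outside the cone on $\bigcup_iV_i^+$, and its radial family is
\begin{equation}\label{eq:family}
h^a\big(B(e^t)\big)=N(w^a(t)),\qquad t\in\R .
\end{equation}

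We will need one fact about \emph{chains}, that is, totally ordered subsets of $\R^3$. Note that the closure of a chain is a chain.

\begin{lemma}\label{lem:chains}
If $\Gamma,\Gamma'\subset\R^3$ are chains, then $\{p-p':p\in\Gamma,\ p'\in\Gamma'\}$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
If $p\le q$, then $\|q-p\|_{\ell^1}=\sum_j q_j-\sum_j p_j$. So the sum of the coordinates maps a chain, with the $\ell^1$ metric, isometrically onto a subset of $\R$. The set in question is thus the image of a subset of $\R^2$ under a Lipschitz map to $\R^3$.
\end{proof}

\subsection{Proof of the main theorem.}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $h^a$ has both properties for almost every $a\in\mathcal A$. For $t\in I_n$ write
\[
\gamma^a_n(t)=\big(w^a_i(t)\big)_{i\in T(c_n)}\in\R^3 .
\]
The set $\gamma_n^a(I_n)$ is a compact chain.

\paragraph{The exceptional sets.}
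Fix $n\geq1$, a modification $R^*\in\mathcal M(R)$ and an embedding $e\in\mathcal E(c_n,R^*)$. There are countably many such triples. Let $\mathcal W\subset\R^7$ be the set of $w$ such that $N(w)$ contains the core and $N(w)^*$ contains the image of $e$. For $w\in\mathcal W$ put
\[
F(w)=\Lambda_{c_n}\big(N(w)^*,e\big).
\]
A compact subset of $N(w)^*$ lies in $N(w')^*$ for all $w'$ near $w$. Hence $\mathcal W$ is open, and by (L2) and (L3) each coordinate of $F$ is lower semicontinuous. By (L2), $F$ preserves the order. Therefore
\[
\Gamma^a=\big\{F(w^a(q)): q\in J_n\cap\Q,\ w^a(q)\in\mathcal W\big\}
\]
is a chain, possibly empty. Define
\[
\mathcal B(n,R^*,e)=\big\{a\in\mathcal A:\ \gamma_n^a(I_n)\cap\overline{\Gamma^a}\ne\emptyset\big\}.
\]

\paragraph{They have measure zero.}
Since $I_n$ is compact, $\mathcal B(n,R^*,e)$ equals
\[
\bigcap_{m\ge1}\ \bigcup_{\substack{t\in I_n\cap\Q\\ q\in J_n\cap\Q}}
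\Big\{a:\ w^a(q)\in\mathcal W,\ \big|\gamma_n^a(t)-F(w^a(q))\big|<\tfrac1m\Big\}.
\]
This is a Borel set, because $F$ is a Borel function. Fix all the coordinates of $a$ except for $v=(a_{n,i})_{i\in T(c_n)}\in[0,1]^3$. As $b_n=0$ on $J_n$, the chain $\Gamma^a=\Gamma$ does not depend on $v$. As $b_n=1$ on $I_n$, we have
\[
\gamma_n^a(I_n)=\Gamma'+\epsilon_nv
\]
for a chain $\Gamma'$ that does not depend on $v$ either. Thus $a\in\mathcal B(n,R^*,e)$ exactly when $\epsilon_nv$ is the difference of a point of $\overline\Gamma$ and a point of $\Gamma'$. By Lemma~\ref{lem:chains}, these $v$ form a null set. By Fubini's theorem, $\mathcal B(n,R^*,e)$ has measure zero.

\paragraph{They contain every repetition.}
Suppose that $N(w^a(t))$ and $N(w^a(s))$ have diffeomorphic ends for some $s\ne t$. Choose $n$ with $t\in I_n$ and $s\in\Int J_n$. By \eqref{eq:active}, $K_{c_n}\subset N(w^a(t))$. Lemmas~\ref{lem:modifications} and~\ref{lem:embeddings} give a modification $R^*\in\mathcal M(R)$ and a diffeomorphism
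\[
\varphi:N(w^a(t))\to N(w^a(s))^*\qquad\text{with}\qquad e=\varphi|_{K_{c_n}}\in\mathcal E(c_n,R^*).
\]
For the triple $(n,R^*,e)$ we have $w^a(s)\in\mathcal W$, and \eqref{eq:recover} gives
\[
\gamma_n^a(t)=F(w^a(s)).
\]
Let rational numbers $q$ increase to $s$. Eventually $q\in J_n$ and $w^a(q)\in\mathcal W$. Since $F$ preserves the order and has lower semicontinuous coordinates, $F(w^a(q))$ converges to $F(w^a(s))$. So $\gamma_n^a(t)\in\overline{\Gamma^a}$, that is, $a\in\mathcal B(n,R^*,e)$. In view of \eqref{eq:family}, item~\ref{item:distinct} holds for almost every $a$.

\paragraph{Avoiding the manifolds $X_k$.}
Suppose that $N(w^a(t))$ and $X_k$ have diffeomorphic ends, and choose $n$ with $t\in I_n$. Apply Lemma~\ref{lem:modifications} with $N=X=X_k$, then Lemma~\ref{lem:embeddings} and \eqref{eq:recover}. We obtain
\[
\gamma_n^a(t)=\Lambda_{c_n}(X^*,e)
\]
for some $X^*\in\mathcal M(X_k)$ and $e\in\mathcal E(c_n,X^*)$. The right-hand side belongs to a countable set of points that does not depend on $a$. For each $n$ and each point $p\in\R^3$, the set $\{a:p\in\gamma_n^a(I_n)\}$ is closed. It has measure zero by the Fubini argument above with $\Gamma=\{p\}$. Hence item~\ref{item:avoid} also holds for almost every $a$.
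\end{proof}

\section{Radial families with repetitions.}\label{sec:repeat}

In this section we prove Theorem~\ref{thm:repeat}. We exhaust $R$ by flat balls, and attach to each of them infinitely many tiny copies of all of them. The results are diffeomorphic by the usual absorption argument for infinite end sums, as in \cite{GompfInfinite}. We write the diffeomorphisms down directly. No gauge theory is involved.

Let $H=\{x_1<0\}$. Its closure $\overline H$ in $S^4$ is a smooth closed ball with $\infty$ on its boundary.

\begin{lemma}\label{lem:engulf}
Let $R$ be small and let $C\subset R$ be compact. Then there are an open neighbourhood $O$ of $\overline H$ in $S^4$, a smooth embedding $j:O\to R$ with relatively compact image, and a homeomorphism $\vartheta$ of $S^4$ supported in a compact subset of $O\cap B(\frac13)$, such that
\[
C\subset j\big(\vartheta(H)\cap B(\tfrac13)\big).
\]
\end{lemma}

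\begin{proof}
Choose a radial family with $C\subset R_1$, and a smooth embedding $\chi:R_2\to S^4$. Choose a smooth closed ball in $R_2$ whose interior meets $R_1$ and whose boundary contains a point $p\notin\overline{R_1}$. By (F4), we may assume that $\chi$ takes this ball to $\overline H$ and $p$ to $\infty$. Then $\chi(R_1)$ is bounded in $\R^4$, and after rescaling it lies in $B(\frac13)$. It is homeomorphic to $\R^4$ and meets $H$. So some homeomorphism $\vartheta^{-1}$, compactly supported in $\chi(R_1)$, squeezes $\chi(C)$ into $H$. Take $O=\chi(R_2)$ and $j=\chi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repeat}]
Inductively choose compact sets $C_n$ exhausting $R$, and data $(O_n,j_n,\vartheta_n)$ for $C_n$ as in Lemma~\ref{lem:engulf}, so that $j_n(O_n)\subset C_{n+1}$.

For $l,k\in\Z$, let $B_{l,k}$ be the open ball of radius $\frac13$ about the point $(0,l,k,0)$. By \emph{placing $\vartheta_m$ on $B_{l,k}$} we mean conjugating it by the translation to this point. Choose an integer $k_n\ge2$ so large that all the balls $B_{l,k}$ with $k\ge k_n$ lie in a compact neighbourhood of $\infty$ contained in $O_n$. Define $\Theta_n$ by placing $\vartheta_n$ on $B_{0,0}$, placing $\vartheta_m$ on $B_{m-n,k}$ for all $m\ge1$ and $k\ge k_n$, and using the identity elsewhere. This map moves points of $\R^4$ by less than $1$, so it is a homeomorphism of $S^4$. Its support is a compact subset of $O_n$. Hence
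\[
A_n=j_n\Theta_n(H)
\]
is a flat ball in $R$, and
\[
C_n\subset A_n\subset\overline{A_n}\subset j_n(O_n)\subset C_{n+1}\subset A_{n+1}.
\]
By (F2), there is a radial family with $R_n=A_n$ for all $n\geq1$.

It remains to show that the open sets $\Theta_n(H)\subset\R^4$ are all diffeomorphic. Define $\Theta$ by placing $\vartheta_m$ on $B_{m,k}$ for all $m,k\ge1$. We compare each $\Theta_n(H)$ with $\Theta(H)$.

Let $G_0(z)=z-k_n+1$. Choose an increasing diffeomorphism $G_1$ of $\R$ such that
\[
G_1(z)=z+1\quad\text{for }z\le\tfrac13,\qquad
G_1(z)=z-k_n+2\quad\text{for }z\ge k_n-\tfrac13 .
\]
Let $\eta:\R\to[0,1]$ be a smooth function equal to $1$ on $[-\frac13,\frac13]$ and to $0$ outside $(-\frac23,\frac23)$. Then
\[
G(x_1,x_2,x_3,x_4)=\big(x_1,\ x_2+n,\ (1-\eta(x_2))\,G_0(x_3)+\eta(x_2)\,G_1(x_3),\ x_4\big)
\]
is a diffeomorphism of $\R^4$ that preserves $H$. For $k\geq k_n$ it restricts to translations
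\[
B_{0,0}\to B_{n,1},\qquad B_{0,k}\to B_{n,\,k-k_n+2},\qquad B_{m-n,k}\to B_{m,\,k-k_n+1}\quad(m\ne n).
\]
These match the balls used for $\Theta_n$ bijectively with those used for $\Theta$, and matched balls carry the same $\vartheta_m$. Therefore $G\Theta_n=\Theta G$, and $G$ maps $\Theta_n(H)$ diffeomorphically onto $\Theta(H)$.
\end{proof}

\end{document}
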